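\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The thermal entropy density of spacetime from its light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal entropy density $\sigma=Ts$ of a perfect fluid is known to be a function of the curvature of the metric. We show that in a generic spacetime the light cones already determine it, up to the unit of length. The result holds for perfect fluids and for viscous, heat-conducting fluids of Israel--Stewart type whose signals are slower than light. For a generic solution, every fluid metric with the same light cones is a constant multiple of the given one, whatever its equation of state and transport coefficients. Moreover, the Einstein tensor is locally a rational function of finitely many derivatives of the conformal metric. The Friedmann universes show that genericity cannot be dropped.
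\end{abstract}

\maketitle

\section{Introduction}

The principle of equivalence turns gravity into geometry, and this geometry has two parts. The light cones fix nine of the ten components of the metric, and they are themselves fixed by the causal order of events \cite{HKM,Malament}. The tenth component, the conformal factor, is measured by clocks or volumes. Einstein's equations contain both parts, so one would expect to need both in order to read the state of matter from geometry.

Gravity is also tied to thermodynamics. This was first seen for horizons \cite{Bekenstein,Hawking,Unruh}, and Jacobson derived Einstein's equations from the Clausius relation on local horizons \cite{Jacobson} (see \cite{Padmanabhan} for a review). To do without horizons, Yang \cite{Yang} introduced the thermal entropy density $\sigma=Ts$. For a perfect fluid he expressed it through the curvature, a slicing and the Lorentz factor of the flow, and he left the non-perfect fluid open. Following Rainich \cite{Rainich}, Coll and Ferrando \cite{CF} and Krongos and Torre \cite{KT} obtained the variables of a perfect fluid from the Ricci tensor alone. All these formulas need the full metric.

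What the light cones alone determine has been studied mainly in vacuum. Brinkmann showed that conformally related vacuum metrics differ by a constant factor, except for pp-waves \cite{Brinkmann}. Kozameh, Newman and Tod recovered the factor from the Weyl tensor \cite{KNT}. Kurylev, Lassas and Uhlmann proved that observations of light determine the conformal class of a region, and they obtained the metric when the region is Ricci-flat \cite{KLU}. With matter present, the conformal factor has been determined when the stress tensor is given \cite{HR,HS,Lafuente}, or when the observer perturbs the spacetime and measures the response \cite{UW}. Conditions on particular conformally related pairs of solutions have also been derived \cite{VdB,Kopinski}.

Can $\sigma$ be found from the light cones when neither the stress tensor nor the equation of state is given? Can this be done for a non-perfect fluid? In this paper we show that, for generic solutions, the answer to both questions is yes. To our knowledge this is new even for perfect fluids. The motivation comes from gravitational waves. Their amplitude is visible in the light cones, but its transport law involves the conformal factor \cite{Isaacson}, which is why they can be used to measure distance \cite{Schutz}. Our proof makes no high-frequency approximation. It uses K\"ahler differentials of differential fields \cite{Johnson} and a standard argument on filtered modules \cite{Bjork}.

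\section{Thermal entropy density from light cones}

\subsection{Fluids}

We take $c=G=1$ and signature $(-,+,+,+)$, with $a,b=0,\dots,3$ and $i,j=1,2,3$. Fields are smooth, coordinates satisfy $g_{00}<0$ and $g^{00}<0$, and a cosmological constant is counted in $T_{ab}$.

At zero chemical potential the first law gives $\sigma\equiv Ts=\rho+p$ \cite{Yang}. For a perfect fluid the trace-free Ricci tensor is $S_{ab}=8\pi\sigma(u_au_b+g_{ab}/4)$. Where $\sigma\ne0$ this gives
\begin{equation}\label{sigma}
\sigma=-\frac{1}{4\pi}\,\frac{\tr S^3}{\tr S^2},
\end{equation}
which is a form of the known result \cite{CF,KT}. For a dissipative fluid in the Landau frame, $-\rho$ is the timelike eigenvalue of $T^a{}_b$, and the local-equilibrium value $\sigma=\rho+p(\rho)$ follows from the equation of state. In both cases the task is to recover the Einstein tensor.

A constant rescaling of $g$ is a change of the unit of length, and it affects neither the light cones nor $G_{ab}$. For a general rescaling $\tilde g=\chi g$, with $\Upsilon_a=\partial_a\chi/2\chi$, one has
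\begin{equation}\label{conf}
\tilde G_{ab}=G_{ab}-2\nabla_a\Upsilon_b+2\Upsilon_a\Upsilon_b+g_{ab}\left(2\nabla_c\Upsilon^c+\Upsilon_c\Upsilon^c\right).
\end{equation}
Every $\chi$ corresponds to some stress tensor, so we must say what counts as a fluid.

A \emph{subluminal fluid} is a covariant theory of tensor fields, with $N$ independent components $\Phi$, that obey
\begin{equation}\label{model}
G_{ab}=8\pi T_{ab}(g,\Phi),\qquad A^a(g,\Phi)\,\partial_a\Phi=B(g,\partial g,\Phi)
\end{equation}
on an open set of values of $(g,\Phi)$. Here the $A^a$ are $N\times N$ matrices, $B$ is polynomial in $\partial g$, and the following conditions hold.
\begin{itemize}
\item[(a)] Four of the $N$ matter equations are $\nabla_bT^b{}_a=0$.
\item[(b)] $\det(A^a\xi_a)\neq0$ for every nonzero timelike or null covector $\xi$.
\item[(c)] $T_{ab}$, $A^a$ and $B$ are built from their arguments and from finitely many constitutive functions, by arithmetic operations and square roots of positive quantities. The constitutive functions are arbitrary smooth functions of at most three scalars $\theta_1,\theta_2,\theta_3$ among the $\Phi$. Real constants are counted among them.
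\end{itemize}
Perfect fluids with $\rho+p>0$ and sound speed $0\le c_s<1$ are of this kind. So are the Israel--Stewart theories with bulk viscosity, shear viscosity and heat conduction \cite{IS,DNMR}, on the states where all characteristic speeds are below that of light.

A \emph{fluid metric} is a metric that locally solves the equations of some subluminal fluid, or has an Einstein tensor of perfect fluid form. In the second case we assume no equation of state and no energy condition, and vacuum is included.

We want to treat all constitutive functions at once. A \emph{polynomial system} $\tau$ is a finite set of equations
\begin{equation}\label{poly}
G_{ab}=t_{ab}(g,\Psi),\qquad E_I(g,\partial g,\Psi,\partial\Psi)=0
\end{equation}
for $g$ and finitely many functions $\Psi$, where $t_{ab}$ and $E_I$ are polynomials with rational coefficients. There are countably many such systems. Put
\[
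t'=\frac{\partial t}{\partial\Psi},\qquad E'(k)=k_a\,\frac{\partial E}{\partial(\partial_a\Psi)} .
\]
A solution may have the following properties at a point.
\begin{itemize}
\item[(S)] For some null $k$, the equation $E'(k)\psi=0$ implies $\psi=0$.
\item[(A)] For some null $k$, the equations $E'(k)\psi=0$, $k^a(t'\psi)_{ab}=0$ and $g^{ab}(t'\psi)_{ab}=0$ together imply $\psi=0$.
\end{itemize}
Both are open conditions, and (S) implies (A).

\begin{lemma}\label{Lpoly}
(i) For a subluminal fluid, suppose that $d\theta_1,\dots,d\theta_r$ are independent and span the differentials of all the $\theta$'s, where $0\le r\le3$. Then $g$ solves a polynomial system with property (S). The system depends only on the theory and on the choice of $\theta_1,\dots,\theta_r$.

(ii) Near each point of an open dense set, a fluid metric solves a polynomial system with property (A).
\end{lemma}

\emph{Proof.} (i) Let $\Psi$ consist of $\Phi$, the constitutive functions $\kappa$, and the reciprocals and square roots $y$ that occur in (c). Each $y$ obeys a polynomial equation $P=0$ in $y$, $g$ and earlier fields, with $\partial P/\partial y\ne0$. Put $\omega=d\theta_1\wedge\dots\wedge d\theta_r$. As the $E_I$ take the matter equations, the equations $d\kappa\wedge\omega=0$, and the equations $dP=0$.

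Since $r\le3$, there is a null $k$ with $k\wedge\omega\neq0$. Suppose $E'(k)\psi=0$. By (b), the $\Phi$-components of $\psi$ vanish. The second group of equations then gives $\psi_\kappa\,k\wedge\omega=0$, so $\psi_\kappa=0$. The third group gives $\psi_y=0$ for each $y$ in turn.

(ii) The rank of the $d\theta$'s is locally constant on an open dense set, so (i) covers subluminal fluids.

For a perfect fluid with $\sigma\ne0$, take $\Psi=(8\pi\sigma,8\pi p,u^a)$ and $E_c=\partial_c(g_{ab}u^au^b)$. If $E'(k)\psi=0$, then
\[
(t'\psi)_{ab}=\phi\, g_{ab}+u_az_b+z_au_b ,
\]
and $\psi=0$ exactly when $\phi=0$ and $z=0$. Transversality reads $\phi k+(k\cdot u)z+(k\cdot z)u=0$. Contraction with $k$ gives $k\cdot z=0$, so $z=-\phi k/(k\cdot u)$. The trace is then $2\phi$, and (A) follows. On an open set where $\sigma=0$, take $\Psi=8\pi p$. The trace condition alone then gives (A). $\blacksquare$

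\subsection{Solutions and gravitational waves}

Fix a subluminal fluid. Let $X$ be the set of Taylor series of $(g,\Phi)$ at the origin that solve (\ref{model}) to all orders, with the topology of convergence of each coefficient.

We describe $X$ by the usual Cauchy problem \cite{CB}. The components $g_{0a}$ are arbitrary. The $ij$ components of the equation for $R_{ab}$ give $\partial_0^2g_{ij}$, and by (b) the matter equations give $\partial_0\Phi$. The constraints $G^0{}_a=8\pi T^0{}_a$ propagate, by the Bianchi identity and (a). The matrix $\partial T^0{}_a/\partial\Phi$ consists of four rows of $A^0$, so it has rank four. The constraints can therefore be solved locally for four components of $\Phi$.

Thus $X$ is locally parametrized by the Taylor coefficients of the following free data: $g_{0a}$, and the values at $x^0=0$ of $g_{ij}$, $\partial_0g_{ij}$ and $N-4$ components of $\Phi$. Every other coefficient is a smooth function of finitely many free ones. In particular, $X$ is a Baire space.

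\begin{lemma}\label{Lwave}
Let $\zeta\in X$ and $m\ge2$. Let $k$ be null at the origin, and let $e_{ab}$ be symmetric with $e_{0a}=0$, $k^ae_{ab}=0$ and $e^a{}_a=0$. There is a smooth curve in $X$ through $\zeta$, along which $g_{0a}$ is fixed, whose tangent satisfies
\[
\delta g_{ab}=e_{ab}(k_cx^c)^m+O(|x|^{m+1}).
\]
\end{lemma}

\emph{Proof.} Put $h_{ab}=e_{ab}(k_cx^c)^m$. Add $\epsilon h_{ij}$ and $\epsilon\,\partial_0h_{ij}$ to the initial values of $g_{ij}$ and $\partial_0g_{ij}$, and keep the other free data fixed. The tensor $h$ solves the linearized vacuum equations of the constant metric $g(0)$. Hence the constraints give $\delta\Phi=O(|x|^{m-1})$ at $x^0=0$.

For the same reason, $(\delta g-h,\delta\Phi)$ obeys the linearized evolution equations with sources that are $O(|x|^{m-1})$. The coefficients of $\delta g-h$ of degree at most $m$, together with those of $\delta\Phi$ of degree at most $m-2$, therefore obey a closed homogeneous recursion in the power of $x^0$. Their initial values vanish, so they all vanish. $\blacksquare$

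Next we pass to a ``generic solution'' in the algebraic sense. The commutative algebra that we use is in \cite{Matsumura}.

Call a nonempty open set $\mathcal U\subset X$ \emph{regular} if the hypothesis of Lemma \ref{Lpoly}(i) holds throughout $\mathcal U$ with a fixed choice of $\theta_1,\dots,\theta_r$. Rank is lower semicontinuous, so every nonempty open set contains a regular one. For regular $\mathcal U$, let $\mathcal R$ be the real algebra of functions on $\mathcal U$ generated by the Taylor coefficients of $g$ and $\Psi$ and by the reciprocals of $\det g$, $g_{00}$ and $g^{00}$.

The total derivatives $\partial_a$ act on $\mathcal R$. To see this, let a differential expression $W$ vanish on $\mathcal U$, and choose smooth fields with Taylor series $\zeta\in\mathcal U$. Their free data at a nearby point $x$ define some $\zeta(x)\in\mathcal U$. Each Taylor coefficient of the fields at $x$ differs from that of $\zeta(x)$ by $O(|x|^\infty)$, because the equations hold up to such errors. Hence $W=O(|x|^\infty)$ on these fields, and $\partial_aW(\zeta)=0$.

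A ring of real functions has no nilpotents. The localization $\mathcal K$ of $\mathcal R$ at a minimal prime ideal $\mathfrak p$ is therefore a field, and the $\partial_a$ extend to it. We use two facts, which hold for any ring of real functions.
\begin{itemize}
\item[(R1)] An element vanishes in $\mathcal K$ exactly when it lies in $\mathfrak p$. It is then annihilated by an element outside $\mathfrak p$.
\item[(R2)] Finitely many functions with no common zero cannot all vanish in $\mathcal K$, since the sum of their squares is not a zero divisor.
\end{itemize}

Put $q(\xi)=g^{ab}\xi_a\xi_b$. It has rank four, so it is irreducible over every field that we consider. Over a field, we take (S) and (A) to mean that the matrix in question has a maximal minor not divisible by $q$.

Divisibility is tested by the remainder on division by $q$ as a polynomial in $\xi_0$. At a real point, this remainder is zero exactly when the polynomial vanishes on the null cone. By (R2), if (S) or (A) holds at every point, then it holds in the field. In particular, $(g,\Psi)$ is a solution of (\ref{poly}) in $\mathcal K$ with property (S).

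Let $\Omega_{\mathcal K}$ be the space of K\"ahler differentials of $\mathcal K$ over $\mathbb R$. It is spanned by symbols $\delta y$ with $y\in\mathcal K$, subject to linearity and the Leibniz rule.

\begin{lemma}\label{Lno}
Suppose that a finite relation
\begin{equation}\label{rel}
\sum_{|\alpha|\le m}\lambda_\alpha\,\delta\partial^\alpha g_{11}+\sum_{\beta,c}\mu^c_\beta\,\delta\partial^\beta g_{0c}=0,\qquad m\ge2,
\end{equation}
holds in $\Omega_{\mathcal K}$. Then $q$ divides $\lambda(\xi)=\sum_{|\alpha|=m}\lambda_\alpha\xi^\alpha$.
\end{lemma}

\emph{Proof.} The space $\Omega_{\mathcal K}$ is the localization of $\Omega_{\mathcal R}$. After multiplication by an element outside $\mathfrak p$, the relation has coefficients in $\mathcal R$ and holds in $\Omega_{\mathcal R}$. Differentiation along a curve through $\zeta\in\mathcal U$ is a derivation $\mathcal R\to\mathbb R$. So (\ref{rel}) holds for the variations of Lemma \ref{Lwave}, and this gives $m!\,\lambda(k)\,e_{11}=0$ at $\zeta$.

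The covectors $v$ with $v_0=0$ and $v\cdot k=0$ form a spacelike plane. Unless $k^a$ is one of the two null directions in the span of $\partial_0$ and $\partial_1$, this plane has an orthonormal basis $v,w$ with $v_1\ne0$ and $w_1=0$. Then $e=v\otimes v-w\otimes w$ has $e_{11}\neq0$. Hence $\lambda$ vanishes on the null cone at every $\zeta$, and its remainder is zero. $\blacksquare$

\subsection{Two fluid metrics with the same light cones}

\begin{lemma}\label{Lkey}
Let $\mathcal L\supset\mathcal K$ be a field to which the $\partial_a$ extend as commuting derivations. Let $\chi\neq0$ and $\tilde\Psi$ lie in $\mathcal L$, and suppose that $(\chi g,\tilde\Psi)$ solves a polynomial system $(\tilde t,\tilde E)$ with property (A). Then $\partial_a\chi=0$.
\end{lemma}

\emph{Proof.} Suppose that $\Upsilon\ne0$. We shall construct a relation that contradicts Lemma \ref{Lno}.

\emph{Step 1: the linearized equations.} The ring $D=\mathcal L[\partial_0,\dots,\partial_3]$ of differential operators acts on $\Omega_{\mathcal L}$ by
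\[
\partial_a(y\,\delta z)=(\partial_ay)\,\delta z+y\,\delta\partial_az
\]
\cite{Johnson}. Let $\mathcal M$ be the $D$-module generated by $\delta g_{ab}$, $\delta\Psi$, $\delta\tilde\Psi$ and $\delta\chi$, modulo the submodule generated by the $\delta g_{0a}$. Give these generators the weights $0,1,1,-1$, respectively, and let each derivative add one to the weight. Let $\mathcal M_j$ be the $\mathcal L$-span of the terms of weight at most $j$. Then ${\rm gr}\,\mathcal M=\bigoplus_j\mathcal M_j/\mathcal M_{j-1}$ is a finitely generated module over $\mathcal L[\xi]$. Write $h_{ab},\psi,\tilde\psi,f$ for the classes of the generators, so that $h_{0a}=0$.

Apply $\delta$ to Einstein's equations for $g$, to the two sets of matter equations, and to (\ref{conf}) with $\tilde G-G=\tilde t-t$. The leading weights are $2$, $2$ and $1$, respectively, and the leading parts are
\begin{gather}
\xi_a\xi^ch_{bc}+\xi_b\xi^ch_{ac}-q\,h_{ab}-\xi_a\xi_b\,h^c{}_c=0,\label{s1}\\
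E'(\xi)\psi=0,\qquad \tilde E'(\xi)\tilde\psi=0,\label{s2}\\
(\tilde t'\tilde\psi-t'\psi)_{ab}=-Y_{ab}+g_{ab}Y^c{}_c,\label{s3}
\end{gather}
where
\begin{equation}\label{Y}
Y_{ab}=\chi^{-1}\xi_a\xi_bf-\Upsilon^c\left(\xi_ah_{bc}+\xi_bh_{ac}-\xi_ch_{ab}\right).
\end{equation}
The last term of (\ref{Y}) comes from the connection in $\nabla_a\Upsilon_b$.

\emph{Step 2: the light cone is not characteristic.} Regard (\ref{s1})--(\ref{s3}) as a linear system for $(h_{ij},\psi,\tilde\psi,f)$ over the fraction field of $\mathcal L[\xi]/(q)$. Let $k$ be the image of $\xi$ in that field. Then $k$ is null. Also $k_0\ne0$ and $k\cdot\Upsilon\neq0$, because $q$ divides no nonzero linear form. We show that the system has only the zero solution.

Equation (\ref{s1}) reads $k_av_b+k_bv_a=0$, with $v_b=k^ch_{bc}-\frac12k_bh^c{}_c$. Hence $v=0$. Its component $v_0=0$ gives $h^c{}_c=0$, and then $k^ch_{bc}=0$. It follows from (\ref{Y}) that $k^aY_{ab}=0$ and $Y^c{}_c=0$.

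Property (S) gives $\psi=0$. By (\ref{s3}), $\tilde t'\tilde\psi=-Y$ is transverse and traceless. Property (A) then gives $\tilde\psi=0$, so $Y=0$.

On vectors annihilated by $k$, the form $Y$ equals $(k\cdot\Upsilon)h$, so $h$ vanishes on such vectors. Together with $\partial_0$ they span the whole space, and $h_{0a}=0$. Hence $h=0$, and finally $f=0$.

\emph{Step 3: elimination.} By Step 2, some maximal minor $Q(\xi)$ of the system is not divisible by $q$. It is homogeneous, say of degree $l$, and by Cramer's rule it annihilates ${\rm gr}\,\mathcal M$. An operator $\mathsf Q\in D$ with principal symbol $Q$ therefore maps $\mathcal M_j$ into $\mathcal M_{j+l-1}$.

Put $\nu=\delta g_{11}\in\mathcal M_0$, and let $D_j$ denote the operators of order at most $j$. Since $\mathcal L[\xi]$ is Noetherian, the submodule ${\rm gr}(D\nu)\subset{\rm gr}\,\mathcal M$ has finitely many homogeneous generators. Lift them to $D\nu$. Induction on $j$, starting from $\mathcal M_{-2}=0$, gives a constant $j_0$ such that
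\[
D\nu\cap\mathcal M_j\subset D_{j+j_0}\,\nu\qquad\text{for all } j .
\]
Now $\mathsf Q^n\nu\in\mathcal M_{nl-n}$. For $n>j_0$ it therefore equals $\mathsf P\nu$, where $\mathsf P$ has order less than $nl$. The operator $\partial_0^2(\mathsf Q^n-\mathsf P)$ annihilates $\nu$, and its symbol $\xi_0^2Q^n$ is not divisible by $q$. This is a relation of the form (\ref{rel}) in $\Omega_{\mathcal L}$.

\emph{Step 4: descent.} In characteristic zero, the differentials of a transcendence basis form a basis of the K\"ahler differentials. Hence the map $\mathcal L\otimes_{\mathcal K}\Omega_{\mathcal K}\to\Omega_{\mathcal L}$ is injective. Expand the coefficients of our relation in a basis of $\mathcal L$ over $\mathcal K$. Each component is a relation (\ref{rel}) in $\Omega_{\mathcal K}$. Since $q$ has coefficients in $\mathcal K$, at least one component has a leading polynomial that is not divisible by $q$. This contradicts Lemma \ref{Lno}. $\blacksquare$

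\subsection{Geometrization by light cones}

Let $\tau$ be a polynomial system. Consider the smooth solutions $(g,\Phi)$ of our fluid, near the origin, for which there are smooth $\chi>0$ and $\tilde\Psi$ such that $(\chi g,\tilde\Psi)$ solves $\tau$ with property (A) and $d\chi(0)\ne0$. Let $\mathcal B_\tau\subset X$ be the set of their Taylor series, and put
\[
\mathcal G=X\setminus\bigcup_\tau\mathcal B_\tau,\qquad \hat g_{ab}=-\frac{g_{ab}}{g_{00}} .
\]
The metric $\hat g$ depends only on the light cones and the coordinates. We can now state the main result.

\begin{theorem}\label{main}
The following statements hold for every subluminal fluid.

(i) For each $\tau$ and each regular $\mathcal U$, some nonzero $\Delta_\tau\in\mathcal R$ vanishes on $\mathcal B_\tau\cap\mathcal U$. Hence $\mathcal G$ contains a countable intersection of open dense subsets of $X$.

(ii) Let $(g,\Phi)$ be a smooth solution on a connected open set, with Taylor series in $\mathcal G$ at a dense set of points. Then every fluid metric with the same light cones is a constant multiple of $g$.

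(iii) Each point of an open dense subset of $X$ has a neighborhood on which $F_a=\partial_ag_{00}/2g_{00}$ is a rational function of finitely many derivatives of $\hat g$. On this neighborhood
\begin{equation}\label{G}
G_{ab}=\hat G_{ab}-2\hat\nabla_aF_b+2F_aF_b+\hat g_{ab}\left(2\hat\nabla_cF^c+F_cF^c\right)
\end{equation}
is also such a function. For a perfect fluid,
\begin{equation}\label{result}
\sigma\,g_{ab}=-\frac{1}{4\pi}\,\frac{\tr S^3}{\tr S^2}\,\hat g_{ab},
\end{equation}
where $S_{ab}$ is the trace-free part of $\hat R_{ab}-2\hat\nabla_aF_b+2F_aF_b$. In (\ref{G}) and (\ref{result}), indices are raised with $\hat g$.
\end{theorem}

\emph{Proof.} (i) Let $\mathcal Y$ be the set of germs $(g,\Phi,\chi,\tilde\Psi)$ that occur in the definition of $\mathcal B_\tau$ and lie over $\mathcal U$. Let $\mathcal R'$ be the algebra of functions on $\mathcal Y$ generated by $\mathcal R$, by the Taylor coefficients of $\chi$ and $\tilde\Psi$, and by $1/\chi$. The germs of the same fields at nearby points, translated to the origin, also belong to $\mathcal Y$. So the $\partial_a$ act on $\mathcal R'$.

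Suppose that no $\Delta_\tau$ exists. Then $\mathcal R\to\mathcal R'$ is injective, so $\mathcal R'$ has a minimal prime that avoids $\mathcal R\setminus\mathfrak p$. Its intersection with $\mathcal R$ is $\mathfrak p$, by minimality. The localization $\mathcal L$ at this prime is a differential field containing $\mathcal K$. By (R2), property (A) and $\partial\chi\ne0$ hold in $\mathcal L$. This contradicts Lemma \ref{Lkey}.

Thus every nonempty open subset of $X$ contains a nonempty open set $\{\Delta_\tau\neq0\}$ that misses $\mathcal B_\tau$. So each of the countably many sets $\mathcal B_\tau$ is nowhere dense.

(ii) Let $\chi g$ be a fluid metric with $\chi$ not constant. By Lemma \ref{Lpoly}(ii), there is a nonempty open set on which $d\chi\ne0$ and $\chi g$ solves one system $\tau$ with property (A). At every point of that set the Taylor series of $(g,\Phi)$ lies in $\mathcal B_\tau$, contrary to the hypothesis.

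(iii) Take any regular $\mathcal U$. Let $\mathcal K_0\subset\mathcal K$ be the field generated over $\mathbb R$ by the $\hat g_{ab}$ and their derivatives. Suppose that some $F_a$ is not in $\mathcal K_0$. Then $F_a\otimes1-1\otimes F_a$ is nonzero in the differential ring $\mathcal K\otimes_{\mathcal K_0}\mathcal K$. In characteristic zero this ring has no nilpotents, so some minimal prime does not contain that element. Localize at this prime.

We obtain a differential field $\mathcal L$ with two embeddings of $\mathcal K$, which agree on $\mathcal K_0$ and differ on $F_a$. Identify $\mathcal K$ with its first image, and write $(\tilde g,\tilde\Psi)$ for the second image of $(g,\Psi)$. The two metrics have the same $\hat g$, so $\tilde g=\chi g$ with $\chi=\tilde g_{00}/g_{00}$. Moreover $\partial_a\chi/2\chi=\tilde F_a-F_a\ne0$. The pair $(\tilde g,\tilde\Psi)$ has property (S), and hence (A). This contradicts Lemma \ref{Lkey}.

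So in $\mathcal K$ we have $F_a=P_a/P$, where $P_a$ and $P\notin\mathfrak p$ are polynomials in $\hat g$ and its derivatives. By (R1) there is a $\Delta\notin\mathfrak p$ with $\Delta\,(PF_a-P_a)=0$ on $\mathcal U$. Thus $F_a=P_a/P$ on the nonempty open set $\{\Delta P\ne0\}$. Since $\mathcal U$ was arbitrary, the union of such sets is dense. Equations (\ref{G}) and (\ref{result}) follow from (\ref{conf}) and (\ref{sigma}), because $g=(-g_{00})\hat g$. $\blacksquare$

The left side of (\ref{result}) is thermodynamic, and the right side involves only the light cones. For a dissipative fluid, (\ref{G}) gives the whole stress tensor, and $F_a$ gives the metric up to a constant. Once the unit of length is fixed, these give $\rho$, and the equation of state then gives $\sigma$.

It remains to show that the hypothesis of (ii) is typical of actual solutions. Call a solution \emph{rigid} if, on each connected open subset, every fluid metric with its light cones is a constant multiple of it.

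Let $\Sigma$ be a closed three-manifold. Let $\mathcal S$ be the Baire space of smooth solutions on $[0,1]\times\Sigma$, with spacelike slices and timelike $\partial_t$, in the $C^\infty$ topology. We say that the fluid is \emph{Cauchy stable} if the following holds. Whenever data on a slice satisfy the constraints and converge to those of an element of $\mathcal S$, they are eventually induced by solutions that converge to that element.

Cauchy stability is a standard consequence of symmetric hyperbolicity in wave gauge. It holds for perfect fluids with $\rho+p>0$ and $0<c_s<1$ \cite{CB}. It also holds for the bulk-viscous Israel--Stewart theory on the states where Theorem 2 of \cite{BDN} puts that theory in symmetric hyperbolic form.

\begin{corollary}\label{cor}
(i) If a subluminal fluid is Cauchy stable, its rigid solutions form a residual subset of $\mathcal S$.

(ii) Suppose that the constitutive functions are analytic, and let $\mathcal U$ be a regular box in the free coefficients. Draw these coefficients independently and uniformly from intervals, such that the data lie in $\mathcal U$ and the series converge. With probability one, the resulting analytic solution is rigid near the origin.
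\end{corollary}

\emph{Proof.} (i) Fix an interior point $x$ and a chart adapted to the slices. The Taylor map $j_x:\mathcal S\to X$ is continuous. We show that it is open.

Let $\zeta_n\to j_x(g,\Phi)$. By Borel's lemma and the open mapping theorem, the free data of $\zeta_n$ are realized by smooth changes of the free data of $(g,\Phi)$ that are supported near $x$ and tend to zero. Solve the constraints pointwise for the remaining four components of $\Phi$. Cauchy stability gives solutions that tend to $(g,\Phi)$.

The Taylor series of the $n$th solution at $x$ has the same initial data as $\zeta_n$, so the two agree in Gaussian coordinates. They therefore differ by formal diffeomorphisms that tend to the identity. Realize these, in the same way, by diffeomorphisms supported near $x$. We obtain solutions that tend to $(g,\Phi)$ and have Taylor series $\zeta_n$. So $j_x$ is open.

It follows that $j_x^{-1}(\mathcal G)$ is residual. Intersect these sets over a countable dense set of points $x$, and apply Theorem \ref{main}(ii).

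(ii) The Cauchy--Kovalevskaya theorem gives an analytic solution. Each $\Delta_\tau$ is a nonzero analytic function of finitely many free coefficients. So with probability one, all the $\Delta_\tau$ are nonzero at the origin. Along the solution each $\Delta_\tau$ is an analytic function of position. On a small ball, they are therefore all nonzero at a dense set of points, and Theorem \ref{main}(ii) applies. $\blacksquare$

Part (ii) covers shear viscosity and heat conduction without any assumption of well-posedness.

A chronological isomorphism between past- and future-distinguishing spacetimes is a conformal diffeomorphism \cite{Malament}. Among such spacetimes with fluid metrics, a connected rigid solution is therefore determined by its causal order, up to a constant factor. Likewise, the conformal diffeomorphism that Theorem 1.2 of \cite{KLU} constructs from observations of light is a homothety on each connected region where one metric is rigid and the other is a fluid metric.

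\subsection{Two explicit cases}

When the flow lines of a perfect fluid are known as well, $F_a$ can be written down by the method of \cite{KNT}. The Weyl tensor $C^a{}_{bcd}$ is the same for $g$ and $\hat g$, and
\[
\nabla_aC^a{}_{bcd}=\hat\nabla_aC^a{}_{bcd}+F_aC^a{}_{bcd}.
\]
For a tensor $Z_{bcd}$, let $[Z]$ be obtained by projecting orthogonally to $u$, dualizing the pair $cd$ in the rest space, and symmetrizing. By the Bianchi identity, the projection of $\nabla_aC^a{}_{bcd}$ has the form $\gamma_{b[c}w_{d]}$, where $\gamma$ is the metric of the rest space. Hence $[\nabla_aC^a{}_{bcd}]=0$.

Consider the linear map $L:F\mapsto[F_aC^a{}_{bcd}]$. It sends $u$ to a multiple of the magnetic Weyl tensor $\mathcal H$. It sends a spatial vector to a multiple of the commutator of the electric Weyl tensor $\mathcal E$ with the infinitesimal rotation about that vector. Suppose that $\mathcal E$ has distinct eigenvalues and that $\mathcal E^{ab}\mathcal H_{ab}\neq0$. In the eigenframe of $\mathcal E$ the commutators then fill out the off-diagonal symmetric matrices, while $\mathcal H$ has a nonzero diagonal part. So $L$ is injective, and in an orthonormal frame adapted to $u$,
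\begin{equation}
F=-(L^{T}L)^{-1}L^{T}\,[\hat\nabla_aC^a{}_{bcd}].
\end{equation}

The flat Friedmann universes, $g=a(\eta)^2(-d\eta^2+d\mathbf x^2)$, show that some restriction to generic solutions is necessary. They all have the same light cones. Yet $\sigma a^2=1/(2\pi\eta^2)$ for radiation, and $\sigma a^2=3/(2\pi\eta^2)$ for dust. By Corollary \ref{cor}(i), arbitrarily small perturbations of a slab of the radiation universe on a three-torus remove this ambiguity.

\section{Conclusion}

We have shown that the light cones of a generic fluid spacetime determine its stress tensor and its metric, up to the unit of length. They therefore determine the thermal entropy density of a perfect fluid and, given the equation of state, that of a viscous, heat-conducting fluid. The uniqueness holds against all perfect fluids and all subluminal fluids at once. Thus, generically, the geometrization of $\sigma$ needs no slicing, no Lorentz factor and no conformal factor.

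Our proof does not give the rational function $F_a$ explicitly unless the flow lines are known. That function may depend on the fluid theory and on the neighborhood, and we have no bound on its order. We have not classified the exceptional solutions. We have also not treated the theories whose stress tensor contains the shear itself, such as Eckart's and the causal first-order theories \cite{BDNK}. There the viscous stress enters (\ref{s3}) with the same weight as the gradient of the conformal factor, and a further argument is needed.

\end{document}
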